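\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Bd}{\overline{Bd}}

\title{Reiterative hypercyclicity and zeros of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reiteratively hypercyclic operators, perfect spectrum, compact perturbations, Argyros--Haydon space}
\subjclass[2020]{47A16, 47A10, 37B20}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Cardeccia and Muro that the spectrum of a reiteratively hypercyclic operator has no isolated points. The same argument yields their results that scalar-plus-compact operators on real or complex locally convex spaces, and hence all operators on the Argyros--Haydon space, fail to be reiteratively hypercyclic. Return times are counted by truncating the binomial formula and applying Rolle's theorem.
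\end{abstract}

\maketitle

\section{Introduction and main results}

An operator is hypercyclic when one of its orbits meets every nonempty open set, and much of linear dynamics is concerned with how often these visits can occur. Frequent hypercyclicity asks that the times of the visits have positive lower density. Reiterative hypercyclicity \cite{BMPP} asks only for positive upper Banach density. Hypercyclic operators exist on all separable infinite dimensional Banach spaces \cite{Ans,Ber}, whereas chaotic operators \cite{BMP} and frequently hypercyclic operators \cite{Shk} do not.

The obstruction comes from spaces with few operators. An extreme example is the separable infinite dimensional Banach space built by Argyros and Haydon \cite{AH}, on which all operators have the form $\alpha I+K$ with $\alpha$ a scalar and $K$ compact. Whether reiterative hypercyclicity meets the same obstruction was asked in \cite[Question 4.10]{BGLP}, and Cardeccia and Muro \cite{CM} showed that it does.

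\begin{theorem}[Cardeccia--Muro]\label{thm:AH}
No operator on the Argyros--Haydon space is reiteratively hypercyclic.
\end{theorem}

They derived it from the next two results. As usual, an operator on a locally convex space is called compact if it maps some neighbourhood of zero into a compact set.

\begin{theorem}[Cardeccia--Muro]\label{thm:perfect}
If $T$ is a reiteratively hypercyclic operator on a complex Banach space, then $\sigma(T)$ has no isolated points.
\end{theorem}

\begin{theorem}[Cardeccia--Muro]\label{thm:compact}
Let $K$ be a compact operator on a nonzero real or complex Hausdorff locally convex space, and let $\alpha$ be a scalar. Then $\alpha I+K$ is not reiteratively hypercyclic.
\end{theorem}

The aim of this note is to give a short and self-contained proof of these theorems, including the versions for recurrent operators obtained in \cite{CM}.

The essential case is that of an operator $T$ such that $T-\lambda I$ is quasinilpotent. The proof in \cite{CM}, which is the only one we know of, first reduces to $|\lambda|=1$ and then takes three steps. A rotation theorem for recurrence reduces the problem to $\lambda=1$. Next, Ellis' theorem on sets of positive upper Banach density and weak$^*$ compactness produce an orbit in the bidual whose return times have positive lower density. Finally, this orbit is excluded by \cite[Lemma 3.21]{CMap}, a variant of an argument of Shkarin \cite{Shk}, who interpolates an orbit by an entire function of exponential type zero and bounds its zeros by Jensen's formula. Real spaces require in addition that $T\oplus T$ be reiteratively hypercyclic. Recent work of Li, Ruan and Yang \cite{LRY} gives other proofs of rotation invariance for recurrent vectors, but this bears only on the first step.

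We keep two ideas of Shkarin: to observe the orbit through a single functional $f$, and to make each visit to an open set force a crossing of an interpolating function. What changes is that his interpolation series is cut off after $d$ terms. Over $md$ steps, with $m$ arbitrary and $d$ large, $f(T^ny)$ is within $1$ of $\lambda^nP(n)$ for a polynomial $P$ of degree less than $d$. By Rolle's theorem, $|\lambda|^t|P(t)|$ crosses a given level fewer than $2d$ times, so the visits have density at most $2/m$. Entire functions are thus not needed. The estimate is uniform in the starting point $y$, so it controls the upper Banach density without Ellis' theorem or the bidual. Since it holds for every $\lambda$ and we count crossings of the modulus, there is no rotation theorem and no reduction to $|\lambda|=1$. Real spaces need no separate argument. We mention that exponential factors are also split off before counting zeros in the work of Beise \cite{Bei}, which treats frequent hypercyclicity by means of entire functions.

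Section \ref{sec:spectrum} contains the counting argument and the proof of Theorem \ref{thm:perfect}. Theorems \ref{thm:compact} and \ref{thm:AH} are deduced in Section \ref{sec:compact}. Apart from the existence of the Argyros--Haydon space, we use only textbook functional analysis \cite{Con}, and no result from linear dynamics.

\section{Isolated points of the spectrum}\label{sec:spectrum}

All the results of the Introduction will follow from Theorem \ref{thm:key} below. We begin by fixing the notation.

Throughout, $X$ is a nonzero Hausdorff locally convex space over $\K=\R$ or $\C$, and operators are linear and continuous. For either field, $X^*$ denotes the \emph{complex} vector space of continuous $\K$-linear maps $f:X\to\C$. We write $T^*f=f\circ T$, and $\|f\|_V=\sup_{y\in V}|f(y)|$ for $V\subset X$.

For $x\in X$ and $U\subset X$ let $N(x,U)=\{n\ge0: T^nx\in U\}$. The \emph{upper Banach density} of a set $A$ of nonnegative integers is
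\[
\Bd(A)=\lim_{L\to\infty}\ \sup_{j\ge0}\frac{\#(A\cap[j,j+L))}{L}.
\]
The operator $T$ is \emph{reiteratively hypercyclic} if some $x\in X$ satisfies $\Bd(N(x,U))>0$ for all nonempty open sets $U$. Replacing $x$ by a point of its orbit that lies in $U$, we see that such operators have the following property, introduced in \cite{CM}.

\begin{definition}
An operator is \emph{almost reiteratively recurrent} if each nonempty open set $U$ contains a vector $x$ with $\Bd(N(x,U))>0$.
\end{definition}

\begin{theorem}\label{thm:key}
Let $T$ be an almost reiteratively recurrent operator on $X$ and let $f\in X^*$. Suppose that, for some $\lambda\in\C$ and some neighbourhood $V$ of zero,
\begin{equation}\label{eq:hyp}
\lim_{k\to\infty}\|(T^*-\lambda I)^kf\|_V^{1/k}=0.
\end{equation}
Then $|f(Tu)|=|f(u)|$ for every $u\in X$. If $T$ is reiteratively hypercyclic, then $f=0$.
\end{theorem}

The only preliminary result we need is a fact from calculus.

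\begin{lemma}\label{lem:rolle}
Let $r>0$ and let $P$ be a complex polynomial of degree less than $d$. If $h(t)=r^t|P(t)|$ is not constant on $\R$, then it takes each value fewer than $2d$ times.
\end{lemma}

\begin{proof}
On $\R$, the function $q=|P|^2$ is a real polynomial of degree at most $2d-2$. The derivative $(h^2)'=r^{2t}(q'+2q\log r)$ is not identically zero, so it has at most $2d-2$ zeros. Apply Rolle's theorem to $h^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Suppose that $|f(Tu)|\ne|f(u)|$. After scaling $u$, these two numbers differ by more than $2$. Let $a$ be their mean. By continuity, $u$ has an open neighbourhood $U$, contained in a multiple of $V$, such that for every $y\in U$
\begin{equation}\label{eq:jump}
\text{one of $|f(y)|$, $|f(Ty)|$ is $<a-1$ and the other is $>a+1$.}
\end{equation}
Put $f_k=(T^*-\lambda I)^kf$ and fix $m\in\N$. Since $\|f_k\|_U^{1/k}\to0$, there is $d\ge1$ such that
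\begin{equation}\label{eq:tail}
\|f_k\|_U\le(1+|\lambda|)^{-mk}\le(1+|\lambda|)^{-md}\qquad\text{for all }k\ge d.
\end{equation}

\textbf{Claim.} \emph{For each $y\in U$, the set $N(y,U)\cap[0,md)$ has fewer than $2d$ elements.}

If $\lambda=0$, then $|f(T^ny)|=|f_n(y)|\le1$ for all $n\ge d$, and \eqref{eq:jump} gives $N(y,U)\subset[0,d)$. If $\lambda\ne0$, define
\[
P(t)=\sum_{k=0}^{d-1}\binom tk\lambda^{-k}f_k(y),\qquad h(t)=|\lambda|^t|P(t)|,
\]
where $\binom tk=t(t-1)\cdots(t-k+1)/k!$. The binomial formula gives $f(T^ny)=\sum_{k=0}^n\binom nk\lambda^{n-k}f_k(y)$. Hence, by \eqref{eq:tail}, for integers $0\le n\le md$,
\begin{equation}\label{eq:approx}
|f(T^ny)-\lambda^nP(n)|\le\sum_{d\le k\le n}\binom nk|\lambda|^{n-k}\|f_k\|_U\le(1+|\lambda|)^{n-md}\le1.
\end{equation}
Let $n\in N(y,U)\cap[0,md)$. By \eqref{eq:approx} and by \eqref{eq:jump} applied to $T^ny$, one of $h(n)$, $h(n+1)$ is less than $a$ and the other is greater than $a$. So $h$ is not constant, and it takes the value $a$ in $(n,n+1)$. These intervals are disjoint, and the Claim follows from Lemma \ref{lem:rolle}.

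Now let $x\in X$ and consider any $md$ consecutive times. If the orbit of $x$ visits $U$ at one of them, apply the Claim to the point $y$ of the first such visit. We find that fewer than $2d$ of these times belong to $N(x,U)$. Therefore $\Bd(N(x,U))\le2/m$. As $m$ is arbitrary, $\Bd(N(x,U))=0$ for every $x\in X$, contrary to the assumption on $T$.

Thus $|f\circ T|=|f|$. If $T$ is reiteratively hypercyclic, then $|f|$ is constant on a dense orbit, hence on $X$, and so $f=0$.
\end{proof}

We turn to the consequences for the spectrum.

\begin{proof}[Proof of Theorem \ref{thm:perfect}]
Suppose that $\lambda$ is isolated in $\sigma(T)$. The Riesz decomposition theorem provides a bounded projection $R\ne0$ that commutes with $T$ and satisfies $\sigma(T|_{RX})=\{\lambda\}$. By the spectral radius formula, $\|R(T-\lambda I)^k\|^{1/k}\to0$. Thus, for every $g\in X^*$, the functional $f=g\circ R$ satisfies \eqref{eq:hyp} with $V$ the unit ball. Choosing $g$ so that $f\ne0$, we contradict Theorem \ref{thm:key}.
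\end{proof}

The statements for recurrent operators in \cite[Theorems 2.2 and 2.6]{CM} follow in the same way.

\begin{corollary}\label{cor:rec}
Let $T$ be an almost reiteratively recurrent operator on a Banach space $X$, and let $\lambda\in\K$.
\begin{enumerate}
\item[a)] If $T-\lambda I$ is quasinilpotent, then $|\lambda|=1$ and $T=\lambda I$.
\item[b)] If $\K=\C$ and $\lambda$ is an isolated point of $\sigma(T)$ with Riesz projection $R$, then $|\lambda|=1$ and $RT=\lambda R$. In particular, $\lambda I_{RX}$ is a factor of $T$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case a) put $R=I$. In both cases, $f=g\circ R$ satisfies \eqref{eq:hyp} for every $\K$-valued $g\in X^*$, so $|f\circ T|=|f|$. If $f\ne0$, as happens for some $g$, then $f\circ T$ and $f$ have the same kernel and hence $T^*f=\mu f$ with $|\mu|=1$. Then \eqref{eq:hyp} forces $\mu=\lambda$. Therefore $|\lambda|=1$ and $g\circ(RT-\lambda R)=0$ for all $g$, that is, $RT=\lambda R$.
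\end{proof}

\section{Scalar-plus-compact operators}\label{sec:compact}

To prove Theorem \ref{thm:compact} it is enough to find one nonzero functional satisfying \eqref{eq:hyp}. We do so by the standard device of applying Riesz theory on an auxiliary Banach space; compare \cite[Proposition 6.1]{MP} and \cite[Section 4]{Shk}. If $X$ is a complex Banach space, one can simply take $E=X^*$ below, and the first paragraph of the proof is Schauder's theorem.

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Take a neighbourhood $V$ of zero and a compact set $C$ with $K(V)\subset C$. By the Hahn--Banach theorem, after shrinking $V$ we may assume that
\[
E=\{f\in X^*:\|f\|_V<\infty\}
\]
is nonzero. Since $V$ is absorbing and linear forms bounded on $V$ are continuous, $(E,\|\cdot\|_V)$ is a complex Banach space. Its unit ball is equicontinuous and uniformly bounded on $C$, hence totally bounded for $\|\cdot\|_C$ by the Arzel\`a--Ascoli theorem. As $\|K^*f\|_V\le\|f\|_C$, it follows that $K^*$ is a compact operator on $E$.

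Nonzero spectral values of a compact operator are eigenvalues. So either $K^*|_E$ has an eigenvector $f$, with eigenvalue $\mu$, or it has spectral radius zero, in which case we take $\mu=0$ and any nonzero $f\in E$. In both cases $f\neq 0$ and $\|(K^*-\mu I)^kf\|_V^{1/k}\to0$. This is \eqref{eq:hyp} for $T=\alpha I+K$ and $\lambda=\alpha+\mu$. By Theorem \ref{thm:key}, $T$ is not reiteratively hypercyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AH}]
By \cite{AH}, each operator on this space has the form $\alpha I+K$ with $K$ compact, so Theorem \ref{thm:compact} applies to it.
\end{proof}

\section{Final comments}

The proof of Theorem \ref{thm:key} turns a rate of convergence in \eqref{eq:hyp} into a bound on the number of visits. For instance, let $|\lambda|=1$, let $U$ satisfy \eqref{eq:jump}, and suppose that $\|f_k\|_U\le Mc^k/(k!)^s$ for all $k$, where $M,c,s>0$. Given $L$, put $d=\lceil e(2cL)^{1/(1+s)}\rceil$. Since $k!\ge(k/e)^k$, we have $\binom nk\|f_k\|_U\le M2^{-k}$ for $n\le L$ and $k\ge d$. For large $L$ the sum in \eqref{eq:approx} is then at most $1$ for all $n\le L$. Hence an orbit visits $U$ only $O(L^{1/(1+s)})$ times in any $L$ consecutive steps, with a constant independent of the orbit.

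The obstruction studied here excludes frequent and reiterative hypercyclicity alike. It therefore gives no information on the following question, with which Cardeccia and Muro close their paper.

\begin{question}[\cite{CM}]
If a Banach space supports a reiteratively hypercyclic operator, must it also support a frequently hypercyclic one?
\end{question}

\end{document}
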